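\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ad}{\mathrm{ad}}
\title{Perturbative Quantum Gravity on Curved Complex Spacetime with Killing Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we extend the superspace Batalin-Vilkovisky (BV) formulation of non-anticommutative gravity with a complex metric to compact curved backgrounds, including Euclidean de Sitter spacetime. Killing vectors are zero modes of the ghosts, so the BRST and anti-BRST transformations have to be modified. We construct an action that is invariant off-shell under both modified transformations and under shifts of all the fields, and we write it in superspace with two Grassmann parameters. Its perturbation series is infrared finite and gauge independent to all orders. We then show that the current prescription, which simply omits the zero modes, fails outside the Landau gauge. It violates a Slavnov-Taylor identity at one loop and makes the sphere partition function gauge dependent at two loops. We calculate both errors in any dimension and identify the quartic ghost vertex that restores gauge independence.
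\end{abstract}

\section{Introduction}

Non-anticommutative field theory deforms the product of fields by a symmetric tensor, and it has been studied together with gravity with a complex metric \cite{moffat}. Faizal \cite{faizal} analysed the BRST and shift symmetries of such a theory on flat spacetime, and wrote its BV action in superspace with one Grassmann parameter. A second parameter was added in \cite{faizal2}, where the extended anti-BRST symmetry holds on-shell. The undeformed theory was treated along similar lines in \cite{upadhyay}. Both \cite{faizal} and \cite{faizal2} leave de Sitter spacetime open, because its ghost propagator is infrared divergent.

The divergence comes from the Killing vectors. Faizal and Higuchi \cite{fh} proposed to give the ghosts a small mass and remove it at the end, which amounts to omitting these modes. Gibbons, Higuchi and Lima \cite{ghl} justified this in the Landau gauge. Most recently, Bourne, Castro, Fliss, Knighton and Law \cite{bourne} have set up higher-loop gravity on the sphere with the zero modes omitted, at a non-zero value of the gauge parameter and with the ordinary BRST identities. Their companion paper \cite{bourne2} treats graviton-scalar interactions at two loops.

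In Yang-Mills theory it is known that more care is needed. Constant ghost modes can be removed by an equivariant BRST construction, which produces a quartic ghost interaction \cite{bs}. Ghosts for ghosts have been used for this purpose on spheres \cite{pestun,decesare}. Equivariant gauge fixing of a coset was developed in \cite{schaden,gs,ferrari}, and Golterman and Shamir \cite{gs} gave its anti-BRST version. We take this idea from these works, and apply it to diffeomorphisms modulo isometries. Our treatment of the shift symmetry follows the collective field method \cite{ad,bd} and its $Sp(2)$ form \cite{blt,dj}, which we have to extend to transformations that are not nilpotent.

We obtain three results.
\begin{enumerate}
\item On every compact Einstein background, and for every symmetric deformation tensor, there is a shift invariant superspace BV action without ghost zero modes. The modified BRST and anti-BRST transformations both leave it invariant off-shell.
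\item Its partition function and its gauge invariant correlators are independent of the gauge to all orders.
\item If the zero modes are only omitted, then on the unit sphere $S^d$ of volume $V$ the partition function $Z_0$ differs from the gauge independent one, $Z$, by
\[
\log Z_0-\log Z=-\alpha\hbar\,\frac{d+1}{2V}\,\Sigma(d,k)+O(\hbar^2).
\]
Here $\hbar=16\pi G_N$, while $\alpha$ and $k$ are the gauge parameters. The function $\Sigma$ is given in Eq.~(\ref{Sigma}). In the de Donder gauge it is non-zero at $d=3$ and has a pole at $d=4$. A finite violation of the usual Ward identity appears already at one loop.
\end{enumerate}
To our knowledge these results have not been obtained before for gravity.

We work in Euclidean signature, with a symmetric metric, and with formal power series in $\hbar$ and in the deformation tensor. The first result is purely algebraic. The other two are statements about regularised Feynman diagrams. We use dimensional regularisation on the sphere. On other backgrounds they require a regularisation with the two properties stated in Section~6.

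\section{Perturbative Quantum Gravity}

Let the fields take values in the hyperbolic complex numbers, with $\omega^2=1$. The idempotents $\pi_\pm=(1\pm\omega)/2$ split every field as $X=\pi_+X_++\pi_-X_-$, and all algebraic operations act on the two parts separately. We write the metric as
\begin{equation}
g_{ab}=\gamma_{ab}+h_{ab}.
\end{equation}
The two parts of $\gamma$ are Riemannian Einstein metrics with cosmological constant $\lambda$, on a closed connected manifold of dimension $d\geq3$. The covariant derivative $\nabla$, index contractions and the measure in $\int$ all refer to $\gamma$.

For any smooth symmetric tensor $\tau^{ab}$ we define, on tensor fields,
\begin{equation}
T=\exp\Big(-\frac{\omega}{4}\nabla_a\tau^{ab}\nabla_b\Big),\qquad
X\Diamond Y=T^{-1}(TX\otimes TY).
\label{diamond}
\end{equation}
This product is associative, and $T^{-1}\nabla T$ is a derivation of it. On flat spacetime with constant $\tau$, the operator $T$ commutes with $\partial_a$, and
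\begin{equation}
\frac{\omega}{4}\tau^{ab}\big[(\partial^1+\partial^2)_a(\partial^1+\partial^2)_b-\partial^1_a\partial^1_b-\partial^2_a\partial^2_b\big]
=\frac{\omega}{2}\tau^{ab}\partial^1_a\partial^2_b .
\end{equation}
So Eq.~(\ref{diamond}) reduces to the product used in \cite{faizal}. That commutative products of this kind are conjugate to the ordinary one is known, see \cite{glv,vass}.

Let $Y(\Phi)$ be a covariant expression in the fields $\Phi$. Its deformation $Y_\Diamond$ is obtained by replacing products by $\Diamond$, replacing $\nabla$ by $T^{-1}\nabla T$, and acting with $T^{-1}$ on background tensors. Note that $T\gamma=\gamma$ and that $T$ commutes with contractions. On scalars, $T^{-1}-1$ is a total divergence. Therefore
\begin{equation}
Y_\Diamond(\Phi)=T^{-1}Y(T\Phi),\qquad \int Y_\Diamond(\Phi)=\int Y(T\Phi),
\label{conj}
\end{equation}
where the second equation applies to scalar $Y$.

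We use $T\Phi$ as integration variables and call them $\Phi$ from now on. We weight the functional integral by $\exp[-(S_++S_-)/\hbar]$, so it factorises and we can work in one of the two sectors. Equation~(\ref{conj}) turns every formula below into its non-anticommutative complex form. In particular, all the results hold for every $\tau$, and also for ordinary gravity. The classical action is
\begin{equation}
S_c=-\int\sqrt{\det g/\det\gamma}\;(R-2\lambda).
\end{equation}

Let $(X,Y)=\int X\cdot Y$. Let $G$ be the isometry group of $\gamma$, and $\kk$ the algebra of Killing vectors, with orthonormal basis $K_A$. We write $\mm$ for the orthogonal complement of $\kk$ among all vector fields, $P$ for the orthogonal projection on $\kk$, and $Q=1-P$. Isometries preserve the inner product, so
\begin{equation}
[\kk,\kk]\subset\kk,\qquad[\kk,\mm]\subset\mm .
\label{red}
\end{equation}

The gauge-fixing function is
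\begin{equation}
F_a(h)=\nabla^bh_{ab}-k\nabla_ah^b{}_b,\qquad k\neq1 .
\end{equation}
Integration by parts gives $(K_A,F)=0$, so $F$ takes values in $\mm$. The ghost operator is $M(h)u=-F(\Lie_ug)$, where $\Lie$ is the Lie derivative. At $h=0$ it is the symmetric operator
\begin{equation}
(Mu)_a=-\nabla^2u_a-R_{ab}u^b-(1-2k)\nabla_a\nabla\cdot u ,
\label{M}
\end{equation}
which commutes with $G$ and annihilates $\kk$. We choose $k$ so that $M$ is invertible on $\mm$.

Omitting the zero modes means taking the ghosts $c,\bar c$ and the Nakanishi-Lautrup field $b$ in $\mm$, with the action
\begin{equation}
S_0=S_c+(b,F)-\frac{\alpha}{2}(b,b)+(\bar c,M(h)c).
\label{S0}
\end{equation}
Eliminating $b$ gives the term $(F,F)/2\alpha$. This is the action of \cite{bourne}, whose parameters are $\xi=\alpha$ and $\varepsilon=1/k$. It also describes the mass prescription of \cite{fh}. Indeed, $M(h)$ maps all vector fields into $\mm$, so
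\begin{equation}
\det\big(M(h)+m^2\big)=m^{2\dim G}\,{\det}_\mm\big(M(h)+m^2\big).
\end{equation}

For the quantum statements we assume that every null vector of the Hessian $H$ of $S_c$ is pure gauge. This holds on the sphere \cite{law}. The quadratic part of $S_0$ then has no null vectors. To see this, suppose that $Hh+F^\dagger b=0$ and $F(h)=\alpha b$. Pairing the first equation with $\Lie_u\gamma$ gives $(b,Mu)=0$ for all $u$, so $b=0$. Then $h=\Lie_u\gamma$ with $Mu=0$, so $h=0$. As the manifold is compact, the diagrams built from these propagators have no infrared divergences.

\section{Modified BRST Symmetry}

The usual transformation $sc=\frac12[c,c]$ does not preserve the condition $c\in\mm$. Here $[c,c]^a=2c^b\nabla_bc^a$, and the bracket of two odd vector fields is symmetric. We therefore introduce the Killing vectors
\begin{equation}
\varphi=-\tfrac12P[c,c],\qquad\bar\varphi=-\tfrac12P[\bar c,\bar c],\qquad\chi=-P[c,\bar c],
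\end{equation}
and define $\bar b$ by $b+\bar b=Q[c,\bar c]$. The modified BRST and anti-BRST transformations are the odd derivations
\begin{equation}
\begin{aligned}
s\,h&=\Lie_cg, & s\,c&=\tfrac12Q[c,c], & s\,\bar c&=b, & s\,b&=[\varphi,\bar c],\\
\bar s\,h&=\Lie_{\bar c}g, & \bar s\,\bar c&=\tfrac12Q[\bar c,\bar c], & \bar s\,c&=\bar b, & \bar s\,\bar b&=[\bar\varphi,c].
\end{aligned}
\label{brst}
\end{equation}
The two rows are exchanged by the mirror map $c\leftrightarrow\bar c$, $b\leftrightarrow\bar b$.

Let $\delta_A$ be the derivation that acts on every field as $\Lie_{K_A}$. It commutes with $s$ and $\bar s$. For a field dependent Killing vector $\eta=\eta^AK_A$, put $\delta_\eta=\eta^A\delta_A$. We will show that, off-shell,
\begin{equation}
s^2=\delta_\varphi,\qquad\bar s^2=\delta_{\bar\varphi},\qquad s\bar s+\bar ss=\delta_\chi,
\label{alg}
\end{equation}
and
\begin{equation}
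s\varphi=\bar s\bar\varphi=0,\qquad s\chi+\bar s\varphi=\bar s\chi+s\bar\varphi=0 .
\label{bianchi}
\end{equation}
This is the algebra of \cite{gs}. We prove it using only Eq.~(\ref{red}) and the Jacobi identity, since our inner product is not invariant under general diffeomorphisms.

We have $sc=\frac12[c,c]+\varphi$ and $[[c,c],c]=0$. So $s(\frac12[c,c])=[sc,c]=[\varphi,c]$, which lies in $\mm$. Its two projections give $s\varphi=0$ and $s^2c=[\varphi,c]$. Next,
\begin{equation}
s^2h=\Lie_{sc}g-\tfrac12\Lie_{[c,c]}g=\Lie_\varphi h,\qquad s^2\bar c=[\varphi,\bar c],\qquad s^2b=[\varphi,b].
\end{equation}
Thus $s^2=\delta_\varphi$. Using $P[\kk,\mm]=0$, we also find
\begin{equation}
s\chi=-\tfrac12P[[c,c],\bar c]+P[c,b],\qquad
\bar s\varphi=P[b,c]-P[[c,\bar c],c].
\end{equation}
The sum vanishes, because $[[c,c],\bar c]+2[[c,\bar c],c]=0$. The mirror map gives $\bar s^2=\delta_{\bar\varphi}$ and the rest of Eq.~(\ref{bianchi}).

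It remains to show that the even derivation $E=s\bar s+\bar ss-\delta_\chi$ vanishes. The identities already proved give
\begin{equation}
[s,E]=[s^2,\bar s]-\delta_{s\chi}=-\delta_{\bar s\varphi+s\chi}=0,
\label{E}
\end{equation}
and likewise $[\bar s,E]=0$. On the metric,
\begin{equation}
Eh=\Lie_{b+\bar b-[c,\bar c]-\chi}\,g=0 .
\end{equation}
Hence $0=sEh=E\,sh=\Lie_{Ec}\,g$. Now $Ec$ is independent of $h$ and lies in $\mm$, so setting $h=0$ gives $Ec=0$. In the same way $E\bar c=0$, and then $Eb=sE\bar c=0$. This proves Eq.~(\ref{alg}).

It follows that $s\Psi$ is $s$-invariant for every $G$-invariant functional $\Psi$. For the linear gauge we take
\begin{equation}
\Psi=\Big(\bar c,\,F-\frac{\alpha}{2}b\Big).
\label{Psi}
\end{equation}
The resulting action is
\begin{equation}
S_c+s\Psi=S_0+S_4,\qquad
S_4=-\frac{\alpha}{4}\sum_A\big(K_A,[c,c]\big)\big(\bar c,[K_A,\bar c]\big).
\label{S4}
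\end{equation}
So the propagators and vertices of $S_0$ are unchanged, but there is one further vertex.

If $W$ is $G$-invariant, then $s\bar sW$ is invariant under both transformations, since
\begin{equation}
s(s\bar sW)=\delta_\varphi\bar sW=0,\qquad
\bar s(s\bar sW)=\delta_\chi\bar sW-s\,\delta_{\bar\varphi}W=0 .
\label{double}
\end{equation}
We choose
\begin{equation}
W=-\frac14\int\big(h_{ab}h^{ab}-k\,(h^a{}_a)^2\big)+\frac{\alpha}{2}(c,\bar c).
\label{W}
\end{equation}
One integration by parts shows that $\bar sW$ equals $\Psi$ up to terms cubic in the fields. So $S_c+s\bar sW$ has the same propagators as $S_0$.

\section{BV-Formalism}

Let $\Phi$ stand for any of $h,c,\bar c,b$. We shift each field,
\begin{equation}
\Phi\to\Phi'=\Phi-\tilde\Phi ,
\end{equation}
and let $\Phi'$ transform by Eq.~(\ref{brst}). The Killing vectors $\varphi,\bar\varphi,\chi$ are now built from the primed fields, so they still obey Eq.~(\ref{bianchi}).

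To encode the shift symmetry we give each $\Phi$ three partners $\psi,\bar\psi,\rho$ of the same tensor type. We define $\bar\rho$ by $\rho+\bar\rho=\Lie_\chi\Phi$, and set
\begin{equation}
\begin{aligned}
s\,\Phi&=\psi, & s\,\psi&=\Lie_\varphi\Phi, & s\,\bar\psi&=\rho, & s\,\rho&=\Lie_\varphi\bar\psi,\\
\bar s\,\Phi&=\bar\psi, & \bar s\,\bar\psi&=\Lie_{\bar\varphi}\Phi, & \bar s\,\psi&=\bar\rho, & \bar s\,\bar\rho&=\Lie_{\bar\varphi}\psi .
\end{aligned}
\label{multiplet}
\end{equation}
By Eq.~(\ref{red}), these rules preserve the condition that a vector field lies in $\mm$. The shift fields then transform as
\begin{equation}
s\tilde\Phi=\psi-s\Phi',\qquad\bar s\tilde\Phi=\bar\psi-\bar s\Phi',\qquad s\bar s\tilde\Phi=\rho-s\bar s\Phi' .
\end{equation}

The algebra (\ref{alg}) holds on all these fields. Indeed, $s\varphi=0$ and the first row of Eq.~(\ref{multiplet}) give $s^2=\delta_\varphi$ on $\Phi,\psi,\bar\psi,\rho$. The second row gives $\bar s^2=\delta_{\bar\varphi}$ on $\Phi,\bar\psi,\psi,\bar\rho$, and hence on $\rho$. So Eq.~(\ref{E}) applies again, and $E$ commutes with $s$ and $\bar s$. Finally $E\Phi=\rho+\bar\rho-\Lie_\chi\Phi=0$, and therefore $E$ also annihilates $s\Phi$, $\bar s\Phi$ and $s\bar s\Phi$.

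The antifields form a second copy of the multiplet (\ref{multiplet}). Its lowest component $\Phi^\sharp$ has the same parity as $\Phi$ and the opposite ghost number. We denote its other components by
\begin{equation}
\Phi^*=\bar s\Phi^\sharp,\qquad\bar\Phi^*=s\Phi^\sharp,\qquad B=s\bar s\Phi^\sharp .
\end{equation}
Let $\epsilon=1$ for even $\Phi$ and $\epsilon=-1$ for odd $\Phi$. We fix the shift symmetry with
\begin{align}
\tilde S_g=s\bar s\sum_\Phi(\Phi^\sharp,\tilde\Phi)=\sum_\Phi\Big[&(B,\tilde\Phi)-\epsilon\,(\Phi^*,\psi-s\Phi')\nonumber\\
&+\epsilon\,(\bar\Phi^*,\bar\psi-\bar s\Phi')+(\Phi^\sharp,\rho-s\bar s\Phi')\Big].
\label{Stilde}
\end{align}
The total action is
\begin{equation}
S=S_c(h-\tilde h)+\tilde S_g+s\bar sW(\Phi).
\label{total}
\end{equation}
The first term is invariant because $h'$ transforms by a diffeomorphism. The other two are invariant by Eq.~(\ref{double}). So $sS=\bar sS=0$, with no use of the field equations.

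The fields $B,\Phi^*,\bar\Phi^*,\Phi^\sharp$ occur only in Eq.~(\ref{Stilde}), and only linearly. Integrating them out sets $\tilde\Phi=0$ and equates $\psi,\bar\psi,\rho$ to the transformations of $\Phi$ computed from Eq.~(\ref{brst}). These constraints are triangular, so their Jacobian is constant. What remains is exactly the action $S_c+s\bar sW$ of Section~3.

We may also replace $s\bar sW(\Phi)$ by $s\Psi(\Phi)$, keeping only the BRST symmetry. The same integration then gives Eq.~(\ref{S4}). If we integrate over $\psi,\bar\psi,\rho$ instead, we get $\bar\Phi^*=\Phi^\sharp=0$ and the usual BV gauge condition $\Phi^*=\pm\,\delta\Psi/\delta\Phi$.

\section{Superspace Formulation}

Let $\theta$ and $\bar\theta$ be two Grassmann parameters, which anticommute with $s$ and $\bar s$. To each field $X$ we assign the superfield
\begin{equation}
\mathbf X=(1+\theta s)(1+\bar\theta\bar s)X=X+\theta\,sX+\bar\theta\,\bar sX+\bar\theta\theta\,s\bar sX .
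\end{equation}
In particular,
\begin{equation}
\begin{aligned}
\mathbf\Phi&=\Phi+\theta\psi+\bar\theta\bar\psi+\bar\theta\theta\rho,\\
\tilde{\mathbf\Phi}&=\tilde\Phi+\theta(\psi-s\Phi')+\bar\theta(\bar\psi-\bar s\Phi')+\bar\theta\theta(\rho-s\bar s\Phi'),\\
\mathbf\Phi^\sharp&=\Phi^\sharp+\theta\bar\Phi^*+\bar\theta\Phi^*+\bar\theta\theta B .
\end{aligned}
\end{equation}
Since $\theta^2=0$, the operator $1+\theta s$ preserves products even though $s^2\neq0$. The same is true of $1+\bar\theta\bar s$. So a functional of the superfields is the superfield of that functional, and Eq.~(\ref{total}) becomes
\begin{equation}
S=S_c(h-\tilde h)+\frac{\partial}{\partial\theta}\frac{\partial}{\partial\bar\theta}
\Big[\sum_\Phi(\mathbf\Phi^\sharp,\tilde{\mathbf\Phi})+W(\mathbf\Phi)\Big].
\label{super}
\end{equation}
By Eq.~(\ref{conj}), this is also the action of the non-anticommutative complex theory, once all products are read as $\Diamond$ products. This establishes the first result.

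On flat spacetime no Killing vector is square integrable, so $P=0$ and both transformations are nilpotent. The first two terms of Eq.~(\ref{Stilde}) together with $s\Psi$ then give the one-parameter construction of \cite{faizal}, up to sign conventions.

\section{Gauge Independence}

We use two standard properties of dimensional regularisation. First, the Schwinger-Dyson equations hold diagram by diagram. Second, the coincidence limits of the delta function and its derivatives vanish. The second property does not apply to the finite rank projection $P$, whose contribution we keep. By Section~4 it is enough to work with the unshifted fields and an action $S_c+s\Psi$, where $\Psi$ is $G$-invariant.

The Schwinger-Dyson equation for the change of variables generated by $s$ contains the divergence of $s$. The variations of $\bar c$ and $b$ do not contribute to it, because $s\bar c$ does not contain $\bar c$ and $sb$ does not contain $b$. The field $h$ contributes $\mathrm{Tr}\,\Lie_c$, which is a local coincidence limit. The ghost contributes, up to a sign,
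\begin{equation}
\mathrm{Tr}\,(Q\,\ad_c\,Q)=\mathrm{Tr}\,\ad_c-\sum_A\big(K_A,[c,K_A]\big).
\end{equation}
The first term is again local. The second vanishes because $[c,K_A]\in\mm$. So the divergence is zero, and since the action is invariant,
\begin{equation}
\langle sY\rangle=0
\label{ward}
\end{equation}
for every functional $Y$.

Now let $\Psi_t$ be a family of $G$-invariant gauge-fixing fermions with invertible kinetic operators. Let $O(g)$ be invariant under diffeomorphisms, so that $sO=0$. Then
\begin{equation}
\frac{d}{dt}\int D\Phi\;O\,e^{-(S_c+s\Psi_t)/\hbar}
=-\frac1\hbar\int D\Phi\;s\Big(O\,\frac{d\Psi_t}{dt}\Big)e^{-(S_c+s\Psi_t)/\hbar}=0 .
\label{indep}
\end{equation}
This applies to changes of $\alpha$ and $k$, where isolated singular values of $k$ are avoided in the complex plane. It also applies to $(1-t)\Psi+t\bar sW$, whose quadratic part does not depend on $t$. So the actions (\ref{S4}) and (\ref{super}) give the same gauge invariant correlators, for all $\alpha$ and $k$ and to all orders. This is the second result. The argument uses only the invariance of $S_c$, so invariant counterterms may be included.

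At $\alpha=0$ the vertex $S_4$ vanishes. The common value is therefore the Landau gauge Faddeev-Popov integral. Throughout we suppress the factor $1/\mathrm{Vol}(G)$ and the contour dependent phase of the one-loop determinant.

We next calculate what happens when $S_4$ is left out. A subscript $0$ will denote quantities computed with $S_0$. Let $e_i$ be an orthonormal basis of $\mm$ with $Me_i=\mu_ie_i$, and expand all vector fields in it. Define
\begin{equation}
\Omega^A_{ij}=\big(K_A,[e_i,e_j]\big),\qquad L^A_{ij}=\big(e_i,[K_A,e_j]\big),
\end{equation}
and
\begin{equation}
C(u,v)=\sum_A\big(K_A,[u,[K_A,v]]\big),\qquad C_{ij}=C(e_i,e_j)=\sum_{A,l}\Omega^A_{il}L^A_{lj}.
\label{C}
\end{equation}
Both $\Omega^A$ and $L^A$ are antisymmetric. Also $L^A$ commutes with $M$, so $L^A_{jl}=0$ unless $\mu_j=\mu_l$.

Equation~(\ref{ward}) with $Y=\bar c_ib_j$ gives
\begin{equation}
\langle b_ib_j\rangle=\big\langle\bar c_i\,[\varphi,\bar c]_j\big\rangle
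=-\frac12\sum_{A,m,n,l}\Omega^A_{mn}L^A_{jl}\,\langle c_mc_n\bar c_i\bar c_l\rangle .
\end{equation}
At lowest order
\begin{equation}
\langle c_mc_n\bar c_i\bar c_l\rangle=\frac{\hbar^2}{\mu_i\mu_l}(\delta_{ni}\delta_{ml}-\delta_{mi}\delta_{nl}),
\end{equation}
and therefore
\begin{equation}
\langle b_ib_j\rangle=\big\langle\bar c_i\,[\varphi,\bar c]_j\big\rangle=-\hbar^2\frac{C_{ij}}{\mu_i\mu_j}+O(\hbar^3).
\label{bb}
\end{equation}
The Gaussian integral over $b$ gives $\langle F_iF_j\rangle=\alpha\hbar\,\delta_{ij}+\alpha^2\langle b_ib_j\rangle$. The vertex $S_4$ has no graviton leg, so it first enters this correlator at two loops, which is order $\hbar^3$. Hence, with or without $S_4$,
\begin{equation}
\langle F_iF_j\rangle=\alpha\hbar\,\delta_{ij}-\alpha^2\hbar^2\frac{C_{ij}}{\mu_i\mu_j}+O(\hbar^3).
\label{FF}
\end{equation}
The one-loop term involves only a finite sum.

Suppose that the ordinary Ward identity $\langle s(\bar c_iF_j)\rangle_0=0$ held for $S_0$. The equation of motion of the antighost would then give
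\begin{equation}
\frac1\alpha\langle F_iF_j\rangle_0=\langle\bar c_i\,sF_j\rangle_0
=-\Big\langle\bar c_i\frac{\partial S_0}{\partial\bar c_j}\Big\rangle_0=\hbar\,\delta_{ij}
\end{equation}
exactly. This contradicts Eq.~(\ref{FF}) whenever $\alpha\neq0$ and $C\neq0$. So the identity fails at one loop.

For the partition functions we have $Z=Z_0\langle e^{-S_4/\hbar}\rangle_0$, with $S_4=\frac\alpha2\sum_i\bar c_i[\varphi,\bar c]_i$. Equation~(\ref{bb}) then gives the two-loop difference
\begin{equation}
\log Z_0-\log Z=-\frac{\alpha\hbar}{2}\sum_i\frac{C_{ii}}{\mu_i^2}+O(\hbar^2).
\label{diff}
\end{equation}
As $Z$ is gauge independent, this is the whole gauge dependence of $Z_0$ at this order.

These formulas can be checked without BRST symmetry, by repeating the formal Faddeev-Popov argument on the orbit of the background. Put $g=\exp(\Lie_X)\gamma$ with $X\in\mm$, and let $f=F(h)$. Then
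\begin{equation}
\delta g=\Lie_{J\delta X}\,g,\qquad J=\frac{e^{\ad_X}-1}{\ad_X},
\end{equation}
and the invariant measure on the orbit is ${\det}_\mm(QJ)\,dX$. Splitting $J\delta X$ into its two projections gives
\begin{equation}
\delta f=-M(h)\,QJ\delta X-[f,PJ\delta X].
\end{equation}
The map $X\mapsto f$ commutes with $G$, so $[f,K]=(\partial f/\partial X)[X,K]$ for $K\in\kk$. Hence
\begin{equation}
M(h)\,QJ=-\frac{\partial f}{\partial X}\,(1+\ad_XPJ).
\end{equation}
The last factor differs from the identity by an operator of finite rank, and its determinant equals ${\det}_\kk(1+PJ\,\ad_X)$. So, up to a constant sign,
\begin{equation}
{\det}_\mm M(h)\;{\det}_\mm(QJ)\,dX={\det}_\kk\big(Pe^{\ad_X}\big)\,df .
\label{FP}
\end{equation}
The usual argument requires the right hand side to be just $df$. Instead,
\begin{equation}
{\det}_\kk\big(Pe^{\ad_X}\big)=1-\tfrac12C(X,X)+O(X^3),\qquad X=-M^{-1}f+O(f^2).
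\label{expand}
\end{equation}
Averaging with the weight $e^{-(f,f)/2\alpha\hbar}$ reproduces both Eq.~(\ref{FF}) and Eq.~(\ref{diff}).

\section{De Sitter Spacetime}

The Euclidean section of de Sitter spacetime is the sphere. We take it to have unit radius and volume $V$, so that $\lambda=\lambda_0\equiv(d-1)(d-2)/2$.

In terms of the embedding coordinates, the Killing vectors are $K_{IJ}=x_I\partial_J-x_J\partial_I$ with $I<J$. They are orthogonal, with squared norm $2V/(d+1)$. With $\sigma=x\cdot x'$, the kernel that appears in $S_4$ is
\begin{equation}
\sum_AK_{Aa}(x)K_{Ab'}(x')=\frac{d+1}{2V}\big(\sigma\nabla_a\nabla_{b'}\sigma-\nabla_a\sigma\nabla_{b'}\sigma\big).
\end{equation}
This is a smooth invariant bitensor, so the new vertex continues in $d$ in the same way as the other Feynman rules.

We now calculate $C$. For any Killing vector $K$, integration by parts gives
\begin{equation}
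\big(K,[u,w]\big)=\int\big[(\nabla\cdot w)\,K\cdot u-(\nabla\cdot u)\,K\cdot w-2u^bw^a\nabla_bK_a\big].
\label{parts}
\end{equation}
We put $w=[K,v]=K\cdot\nabla v-v\cdot\nabla K$, for which $\nabla\cdot w=K\cdot\nabla(\nabla\cdot v)$, and sum over $K=K_{IJ}$. Evaluating at the north pole and using invariance, we have
\begin{equation}
\sum K_aK_b=\gamma_{ab},\qquad\sum K_a\nabla_bK_c=0,\qquad\sum\nabla_bK_a\nabla_cK^a=(d-1)\gamma_{bc}.
\end{equation}
The first two terms of Eq.~(\ref{parts}) each give $-\int(\nabla\cdot u)(\nabla\cdot v)$, and the third gives $2(d-1)(u,v)$. After normalising the Killing vectors, we get
\begin{equation}
C(u,v)=\frac{d+1}{V}\int\big[(d-1)\,u\cdot v-(\nabla\cdot u)(\nabla\cdot v)\big].
\label{Csphere}
\end{equation}

As a test, take the conformal Killing vector $X=r\nabla x_I$. It generates a boost of rapidity $r$ in $SO(d+1,1)$, which mixes $d$ of the rotations with boosts. So the determinant in Eq.~(\ref{FP}) is exactly $\cosh^dr$. Equation~(\ref{Csphere}) gives $C(X,X)=-d\,r^2$, in agreement with Eq.~(\ref{expand}).

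The space $\mm$ is spanned by the transverse harmonics with $l\geq2$ and the gradients of the scalar harmonics with $l\geq1$. Put $\Lambda_l=l(l+d-1)$ and $\beta=1-k$. On the transverse harmonics $-\nabla^2=\Lambda_l-1$, and on the scalar harmonics $-\nabla^2=\Lambda_l$. Their degeneracies are \cite{ro}
\begin{equation}
D^T_l=\frac{\Lambda_l\,(2l+d-1)\Gamma(l+d-2)}{\Gamma(d-1)\,(l+1)!},\qquad
D_l=\frac{(2l+d-1)\Gamma(l+d-1)}{\Gamma(d)\,l!}.
\end{equation}
By Eqs.~(\ref{M}) and (\ref{Csphere}), both $M$ and $C$ are diagonal, with
\begin{equation}
\begin{array}{lll}
\text{transverse:}&\mu=\Lambda_l-d,&C=(d+1)(d-1)/V,\\[3pt]
\text{longitudinal:}&\mu=2(\beta\Lambda_l-d+1),&C=(d+1)(d-1-\Lambda_l)/V.
\end{array}
\end{equation}
Since $\Lambda_l\geq d$, the one-loop term of Eq.~(\ref{FF}) is non-zero for every mode. Equation~(\ref{diff}) becomes
\begin{equation}
\log Z_0-\log Z=-\alpha\hbar\,\frac{d+1}{2V}\,\Sigma(d,k)+O(\hbar^2),
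\label{main}
\end{equation}
where
\begin{equation}
\Sigma(d,k)=\sum_{l\geq2}\frac{(d-1)D^T_l}{(\Lambda_l-d)^2}
+\sum_{l\geq1}\frac{(d-1-\Lambda_l)D_l}{4(\beta\Lambda_l-d+1)^2}.
\label{Sigma}
\end{equation}

The sums converge for $d<2$ and are defined elsewhere by analytic continuation. Let $n=l+(d-1)/2$. The ratio $\Gamma(n+\frac12+a)/\Gamma(n+\frac12-a)$ is asymptotic to $n^{2a}$ times a series in $n^{-2}$. So both summands have expansions in the powers $n^{d-3-2j}$, with $j\geq0$. The continuation is performed by subtracting the leading powers and summing them with the Hurwitz zeta function.

Near $d=4$ only the power $n^{d-5}$ gives a pole, and its sum behaves as $1/(4-d)$. At $d=4$ we have $\Lambda_l=n^2-\frac94$, $D_l^T=n\Lambda_l$ and $D_l=n(\Lambda_l+2)/3$. The two summands are then
\begin{equation}
\frac3n+O(n^{-3}),\qquad-\frac{n}{12\beta^2}+\frac{\beta-6}{12\beta^3}\,\frac1n+O(n^{-3}).
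\end{equation}
Thus
\begin{equation}
\Sigma=\Big(3+\frac{\beta-6}{12\beta^3}\Big)\frac{1}{4-d}+O(1).
\end{equation}
The bracket is $-2/3$ in the de Donder gauge $k=1/2$. It is $-39/4$ at $k=2/3$, the value taken in four dimensions by the SNCT gauge of \cite{bourne}. With $V=8\pi^2/3$, the two-loop error in the de Donder gauge is
\begin{equation}
\log Z_0-\log Z=\frac{5\,\alpha\hbar}{8\pi^2}\,\frac{1}{4-d}+\text{finite}.
\end{equation}
No invariant counterterm with a gauge independent coefficient can remove this pole for all $\alpha$.

At $d=3$ there is no pole. For $k=1/2$ we have
\begin{equation}
\Sigma=\sum_{n\geq3}\Big[\frac{4}{n^2-4}+\frac{12}{(n^2-4)^2}\Big]
-\sum_{n\geq2}\Big[1+\frac{7}{n^2-5}+\frac{10}{(n^2-5)^2}\Big],
\end{equation}
where the continuation gives $\sum_{n\geq2}1=\zeta(0)-1=-\frac32$. By partial fractions,
\begin{equation}
\sum_{n\geq3}\frac{1}{n^2-4}=\frac{25}{48},\qquad
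\sum_{n\geq3}\frac{1}{(n^2-4)^2}=\frac{\pi^2}{48}-\frac{355}{2304}.
\end{equation}
The remaining sums follow from
\begin{equation}
\sum_{n\geq1}\frac{1}{n^2-a^2}=\frac1{2a^2}-\frac{\pi\cot\pi a}{2a}
\end{equation}
and its derivative at $a=\sqrt5$. The result is
\begin{equation}
\Sigma\big(3,\tfrac12\big)=\frac{7}{64}+\frac{\pi^2}{4}+\frac{3\pi}{\sqrt5}\cot(\pi\sqrt5)-\frac{\pi^2}{2\sin^2(\pi\sqrt5)}\approx-3.64 .
\end{equation}
This completes the derivation of the third result.

The error does not cancel in normalised expectation values. Consider the total volume, $\langle\mathrm{Vol}\rangle=-\frac\hbar2\,\partial_\lambda\log Z$, where $\gamma$ is held fixed. For $\lambda$ near $\lambda_0$ the stationary point is $g=(\lambda_0/\lambda)\gamma$, $b=0$, and it satisfies $F=0$. At this point the ghost operator is $(\lambda_0/\lambda)M$, while $S_4$ is unchanged. So the right hand side of Eq.~(\ref{main}) is multiplied by $(\lambda/\lambda_0)^2$. Differentiating at $\lambda=\lambda_0$, we find
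\begin{equation}
\langle\mathrm{Vol}\rangle_0-\langle\mathrm{Vol}\rangle
=\alpha\hbar^2\,\frac{(d+1)\,\Sigma(d,k)}{(d-1)(d-2)\,V}+O(\hbar^3).
\end{equation}
Thus omitting the zero modes makes the expectation value of a diffeomorphism invariant observable depend on the gauge.

\section{Conclusion}

We have formulated non-anticommutative gravity with a complex metric in the superspace BV-formalism on compact curved backgrounds. The Killing vectors are removed from the ghosts, and the BRST and anti-BRST transformations close on field dependent isometries. The shift invariant action is invariant off-shell under both, and its perturbation series is infrared finite and gauge independent. This provides, on the Euclidean section of de Sitter spacetime, the modification asked for in \cite{faizal}.

The modification has calculable consequences. In the Landau gauge our rules agree with those of \cite{fh,ghl}. For $\alpha\neq0$ the vertex (\ref{S4}) must be added, since otherwise the Ward identity fails at one loop and gauge invariant quantities depend on $\alpha$ at two loops. The propagators of \cite{bourne} and their tree-level identity are unaffected. So are two-loop vacuum diagrams with a matter line, since the only new vacuum diagram at that order consists of ghosts. The vertex is needed for the pure gravity part of the two-loop partition function.

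We have not treated the Lorentzian theory directly. There the Killing vectors are not square integrable, and it would be useful to find the in-in form of the new vertex. The renormalisation of gauge dependent correlators in its presence also remains to be studied, as does the extension to metrics with an antisymmetric part.

\end{document}
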